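\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A converse to the symbol theorem for volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Grund and S\"uss, a linear operator whose symbol is a volume polynomial preserves volume polynomials. Over the complex numbers we turn this criterion into an equivalence: the symbol is a volume polynomial if and only if the operator preserves volume polynomials that involve four further variables, on which it does not act. Three further variables are enough if the operator does not annihilate the constants. Two are not enough in general.
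\end{abstract}
\maketitle

\section{Introduction}
Let $D_1,\ldots,D_n$ be nef divisor classes on a complex projective variety of dimension $d$. Their intersection numbers are recorded by the form
\[(x_1D_1+\cdots+x_nD_n)^d\in\RR[x_1,\ldots,x_n].\]
The positive multiples of these forms, together with their limits, are the \emph{volume polynomials}. They make up a proper subset of the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}.

Grund and S\"uss showed in \cite[Theorem~3.1]{GS} that a homogeneous linear operator $T$ preserves volume polynomials as soon as its symbol is one. Together with Huh, Micha{\l}ek and Wang they completed the proof and extended it to realisable volume polynomials over any field \cite[Theorem~1.12]{GHMSW}. Unlike its model for stable polynomials, due to Borcea and Br\"and\'en \cite{BB}, this criterion is only sufficient, even for invertible operators. Indeed, rescaling the graded pieces of $T$ independently does not affect the preserving property, but it can destroy the log-concavity of the symbol.

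A converse therefore needs \emph{parameters}, that is, further variables on which $T$ does not act. If $T$ acts on $n$ variables, then $n$ parameters suffice for a trivial reason: the symbol is the image of $\prod_i(w_i+u_i)^{\kappa_i}$. Beyond this, a converse is known for differential operators with constant coefficients, see \cite{GS} and \cite[Theorem~1.3]{GHMSW}.

We prove that four parameters suffice for every operator, whatever the number of variables and the degrees, and that three suffice if $T(1)\neq0$. Two do not suffice, so the optimal universal number is three or four. We do not decide between these two values, and our proof does not apply in positive characteristic.

Section~\ref{sec:prelim} collects notation and known inequalities. The equivalence is Theorem~\ref{thm:main} in Section~\ref{sec:operators}.

It rests on Section~\ref{sec:four}, where we show that a form in any number of variables is a volume polynomial exactly when certain explicit forms in four variables are.

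For this we have to recover arbitrarily many nef classes from the intersection numbers of only four. This is done in Section~\ref{sec:split}. As volume polynomials are defined through limits, the construction has to be uniform in the variety. The necessary estimate is proved in Section~\ref{sec:stability}.

\section{Preliminaries}\label{sec:prelim}
All varieties are irreducible and defined over $\CC$. We write $[n]=\{1,\ldots,n\}$, $(i,j]=\{i+1,\ldots,j\}$ and $x^S=\prod_{i\in S}x_i$. For a class or a differential form $L$ we put $L^{[p]}=L^p/p!$. A \emph{modification} is a birational morphism from a smooth projective variety, and pull-backs along modifications are left out of the notation. We write $L\preceq L'$ if $L'-L$ is pseudo-effective. Intersection numbers of nef classes are monotone for this order. By resolution and approximation, every volume polynomial of degree $d\geq1$ is a limit of forms $(\sum x_iD_i)^{[d]}$ with rational ample classes $D_i$ on smooth varieties.

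We use the following facts freely, see \cite{BH,GHMSW}. Volume polynomials are closed under products, partial derivatives and linear substitutions with non-negative coefficients. They include the monomials, the bivariate Lorentzian polynomials, and the elementary symmetric polynomial of degree $m$ in $m+1$ variables, which is the volume of a zonotope. Since a volume polynomial is Lorentzian, its support has the symmetric exchange property, and its Hessian has at most one positive eigenvalue at every point of the open positive orthant.

\begin{lemma}\label{lem:parallel}
Let $y,z$ be two of the variables of a volume polynomial $f$. If $\partial_y\partial_zf=0$ and $\partial_zf\neq0$, then $\partial_yf$ is a constant multiple of $\partial_zf$.
\end{lemma}
\begin{proof}
We may assume $\deg f\geq2$. Let $Q$ be the Hessian at a positive point $p$, and put $\lambda=\partial_yf(p)/\partial_zf(p)$ and $v=e_y-\lambda e_z$. Then $Q(p,p)>0$, $Q(p,v)=0$ and $Q(v,v)\geq0$. As $Q$ is negative semidefinite on $p^\perp$, the vector $v$ lies in the kernel of $Q$. This says that the gradient of $\partial_yf/\partial_zf$ vanishes at $p$.
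\end{proof}

\begin{lemma}\label{lem:ineq}
Let $L,L',B,C$ be nef classes on a smooth projective variety of dimension $d\geq1$.
\begin{enumerate}
\item $L^p(L')^{d-p}\geq(L^d)^{p/d}((L')^d)^{(d-p)/d}$ for $0\leq p\leq d$. This also holds for transcendental nef $(1,1)$-classes.
\item $(B^kC^l)\,L^{[d]}\leq(B^kL^{[l]})(C^lL^{[k]})$ for $k+l=d$.
\item If $L^d>0$, then $B\preceq(BL^{[d-1]}/L^{[d]})\,L$.
\item If $(L')^d/L^d\to1$ and $L'L^{d-1}/L^d\to1$ along a sequence of such data of fixed dimension, then $(1-o(1))L\preceq L'\preceq(1+o(1))L$.
\end{enumerate}
\end{lemma}
These are the Khovanskii--Teissier inequality, its reverse \cite[Section~5]{LX}, Siu's inequality \cite[Theorem~2.2.15]{Laz}, and a consequence of Diskant's inequality \cite[Theorem~F]{BFJ}. For (4), log-concavity gives $L^p(L')^{d-p}/L^d\to1$ for all $p$, so that Diskant's inequality applies in both directions. All four statements survive a rescaling of the fundamental class.

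\section{Operators preserving volume polynomials with parameters}\label{sec:operators}
Let $\kappa\in\NN^n$ and $\gamma\in\NN^m$, and let $\RR_\kappa[\underline w]$ be the space of polynomials whose degree in each $w_i$ is at most $\kappa_i$. Consider a linear operator
\[T\colon\RR_\kappa[\underline w]\to\RR_\gamma[\underline y]\]
which is homogeneous, that is, shifts degrees by a fixed integer. Its \emph{symbol} is
\[\Sym_T(y,u)=\sum_{0\leq\alpha\leq\kappa}\binom\kappa\alpha T(w^\alpha)u^{\kappa-\alpha}.\]
We say that $T$ \emph{preserves volume polynomials with $k$ parameters} if its $\RR[t_1,\ldots,t_k]$-linear extension to $\RR_\kappa[\underline w]\otimes\RR[t_1,\ldots,t_k]$ maps volume polynomials to volume polynomials.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $\Sym_T$ is a volume polynomial.
\item $T$ preserves volume polynomials with any number of parameters.
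\item $T$ preserves volume polynomials with four parameters.
\end{enumerate}
If $T(1)\neq0$, then ``four'' may be replaced by ``three''.
\end{theorem}

The proof packs the symbol into a sequence of forms in four variables.

\begin{definition}\label{def:encoding}
Fix $r\geq1$ and $K\subset[r]$. Writing down the non-empty subsets of $[r]$ one after the other gives a word $\iota\colon[N]\to[r]$, in which every subset occurs as the bijective image of an interval. Take variables $x_1,\ldots,x_N,h$. For $i\in[r]$ let $V_i$ consist of the $x_j$ with $\iota(j)=i$, together with $h$ if $i\in K$. Put
\[p_i=\prod_{v\in V_i}v,\qquad q_i=\sum_{v\in V_i}\frac{p_i}{v}.\]
For a multi-affine polynomial $g=\sum_{I\subset[r]}g_Iz^I$ we set
\[E(g)=\sum_Ig_I\prod_{i\in I}p_i\prod_{i\notin I}q_i.\]
For a positive integer $M$ we obtain $E_M(g)$ from $E(g)$ by substituting
\begin{equation}\label{eq:subst}
x_j=t_1+M^{-j}t_2+M^jt_3,\qquad h=t_4.
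\end{equation}
\end{definition}

If $z$ is a new variable, then $p_i+q_iz$ is the elementary symmetric polynomial of degree $|V_i|$ in $V_i\cup\{z\}$. In particular it is a volume polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On polynomials of bounded degree in the parameters, the symbol of the extension of $T$ is $\Sym_T$ times a product of non-negative linear forms. So (1) implies (2) by \cite[Theorem~3.1]{GS} and \cite[Corollary~1.13]{GHMSW}. Clearly (2) implies (3).

For the remaining implications we first pass to the multi-affine case. Let $\Pi^\downarrow$ substitute $w_i$ for $w_{i1},\ldots,w_{i\kappa_i}$ in a multi-affine polynomial, and let $\Pi^\uparrow$ be the polarisation of $\RR_\gamma[\underline y]$ in variables $y_{i1},\ldots,y_{i\gamma_i}$. Their symbols are products of non-negative linear forms, so both satisfy (2). Hence $T'=\Pi^\uparrow T\Pi^\downarrow$ inherits our hypotheses. Setting $y_{ij}=y_i$ and $u_{ij}=u_i$ turns $\Sym_{T'}$ into $\Sym_T$. We may therefore assume that all entries of $\kappa$ and $\gamma$ are $1$, and also that $T\neq0$.

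Now $g=\Sym_T$ is multi-affine in $(z_1,\ldots,z_r)=(u_1,\ldots,u_n,y_1,\ldots,y_m)$. Its coefficients are non-negative, because each $T(w^\alpha)$ is a volume polynomial. Take $K=(n,r]$ if $T(1)\neq0$, and $K=[r]$ otherwise. In both cases some monomial of $g$ contains all $z_i$ with $i\notin K$. Make the substitution \eqref{eq:subst} in $p_i$ and $q_i$. Then
\[f_M=\prod_{i=1}^n(p_i+q_iw_i)\]
is a volume polynomial with four parameters, and $t_4$ does not occur in it if $T(1)\neq0$. By hypothesis
\[T(f_M)=\sum_{I\subset[n]}T(w^I)\,q^Ip^{[n]\setminus I}\]
is a volume polynomial. Apply to it the operator
\[y^J\mapsto\prod_{j\in J}p_{n+j}\prod_{j\in[m]\setminus J}q_{n+j},\]
written in a second copy of $t_1,\ldots,t_4$, and then identify the two copies. The symbol $\prod_j(p_{n+j}+q_{n+j}u_j)$ of this operator is a volume polynomial. So the result, which is $E_M(g)$, is a volume polynomial for every $M$. By Theorem~\ref{thm:four} below, so is $g$.
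\end{proof}

\begin{proposition}
There is an operator which preserves volume polynomials with two parameters, but whose symbol is not a volume polynomial.
\end{proposition}
\begin{proof}
We use the Lorentzian cubic
\[g=14u_1^3+6u_1^2u_2+24u_1^2u_3+12u_1u_2u_3+6u_1u_3^2+3u_2u_3^2\]
from \cite[Example~14]{Huh}. It is not a volume polynomial, as Lemma~\ref{lem:ineq}(2) would give $3\cdot14\leq6\cdot6$. Let $T\colon\RR_{(3,3,3)}[\underline w]\to\RR$ be the operator with symbol $g$. By \cite[Theorem~3.2]{BH} its extension maps volume polynomials to Lorentzian polynomials in $t_1,t_2$, and these are volume polynomials.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} evaluates $T$ on a single explicit sequence of stable polynomials. If a functional has a stable symbol, then it maps stable forms with three parameters to stable ternary forms. For non-negative coefficients these are determinantal by \cite{HV}, hence volume polynomials by \cite[Section~2]{HMWX}. A version with three parameters for all operators would thus need non-stable test polynomials, unless every stable form with non-negative coefficients is a volume polynomial.
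\end{remark}

\section{A characterisation of volume polynomials by quaternary forms}\label{sec:four}

\begin{theorem}\label{thm:four}
Let $g(z_1,\ldots,z_r)$ be a multi-affine form with non-negative coefficients, one of whose monomials contains all $z_i$ with $i\notin K$. Then $g$ is a volume polynomial if and only if $E_M(g)$ is a volume polynomial for every $M$.
\end{theorem}

For $K=[r]$ the condition on the monomials just says $g\neq0$. By polarisation the theorem covers all forms with non-negative coefficients.

\begin{proof}
The operator $E$ has the symbol $\prod_i(p_i+q_iu_i)$, which gives one direction. Assume now that all $E_M(g)$ are volume polynomials.

Put $g^*=\sum_Ig_Iz^{[r]\setminus I}$ and $e=\deg g^*$, and let $1_K$ be the indicator vector of $K$. Then $g^*(1_K)>0$, and so $|K|\geq e$. Taylor expansion of $E(g)=p_1\cdots p_r\,g^*(q_1/p_1,\ldots,q_r/p_r)$ gives
\[E(g)=\sum_S(\partial^{\iota(S)}g^*)(1_K)\,x^{[N]\setminus S}h^{|K|-e+|S|},\]
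where $S$ runs through the subsets of $[N]$ on which $\iota$ is injective. Hence a positive multiple of $\partial_h^{|K|-e}E(g)$ has the form
\[F=\sum_{S\subset[N]}P(S)\,x^{[N]\setminus S}h^{|S|},\qquad P(\emptyset)=1.\]
Here $P(S)=0$ unless $\iota$ is injective on $S$. In that case $P(S)$ depends only on $\iota(S)$, and for $|S|=e$ it equals $c\,g_{[r]\setminus\iota(S)}$ with a constant $c>0$.

Substituting \eqref{eq:subst} into $F$ gives a volume polynomial $F_M$. Choose a smooth projective variety $Y$ of dimension $N$ with rational ample classes $A,B,C,H$, all depending on $M$, such that the coefficients of $(t_1A+t_2B+t_3C+t_4H)^{[N]}$ differ from those of $F_M$ by at most $M^{-N^2-1}$. For $0\leq i\leq j\leq N$ put
\[Z_{ij}=B_1\cdots B_i\,C_{j+1}\cdots C_N,\quad\text{where}\quad B_k=\frac{M^k}{k}B,\quad C_k=\frac{M^{-k}}{N-k+1}C.\]
In the coefficient of $t_2^it_3^{N-j}$ in $F_M$, the highest possible power of $M$ arises only by taking $t_2$ from $x_1,\ldots,x_i$ and $t_3$ from $x_{j+1},\ldots,x_N$. As $M\to\infty$ we get
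\[Z_{ij}(A+hH)^{[j-i]}\longrightarrow\sum_{S\subset(i,j]}P(S)h^{|S|}.\]
Theorem~\ref{thm:split} below now provides a volume polynomial $\widetilde F=\sum_SQ(S)x^{[N]\setminus S}h^{|S|}$ with
\[\sum_{S\subset(i,j]}Q(S)h^{|S|}=\sum_{S\subset(i,j]}P(S)h^{|S|}\quad\text{for all }i\leq j.\]
The top coefficients show that $Q=P$ on intervals, including the empty set and the singletons. The coefficients of $h^2$ and inclusion--exclusion show that $Q=P$ on all sets with two elements. Since $Q(\emptyset)=1$, the exchange property implies that the sets with $Q(S)>0$ are closed under taking subsets.

Let $j\neq k$ with $\iota(j)=\iota(k)$. Then $Q(\{j,k\})=0$, so $Q$ vanishes on all sets containing $j$ and $k$. Thus
\[\widetilde F=x_jx_kF_0+x_jF_1+x_kF_2\]
with $F_0,F_1,F_2$ free of $x_j$ and $x_k$. Scaling $x_j,x_k$ by $\varepsilon$, dividing by $\varepsilon$ and letting $\varepsilon\to0$ shows that $x_jF_1+x_kF_2$ is a volume polynomial. We know that $Q(\{j\})=Q(\{k\})$. If this number is zero, then $F_1=F_2=0$. Otherwise it is the coefficient of the same monomial in $F_1$ and in $F_2$, and Lemma~\ref{lem:parallel} gives $F_1=F_2$. So $\widetilde F$ is symmetric in $x_j$ and $x_k$.

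These symmetries move any set on which $\iota$ is injective to an interval. It follows that $Q=P$, so $F$ is a volume polynomial. Choose $j_1,\ldots,j_r$ with $\iota(j_i)=i$. Differentiate $F$ once by each of the other $x_j$ and $e$ times by $h$, and set $h=0$. The result is $e!\,c\,g(x_{j_1},\ldots,x_{j_r})$.
\end{proof}

\section{Splitting nef classes}\label{sec:split}
From now on we work with sequences of varieties and classes. The index of the sequence is suppressed, and limits and $o(1)$ refer to it.

\begin{theorem}\label{thm:split}
Consider a sequence of smooth projective varieties $Y$ of dimension $N\geq1$ with rational ample classes $A,B,C,H$, positive multiples $B_1,\ldots,B_N$ of $B$, and positive multiples $C_1,\ldots,C_N$ of $C$. Put $Z_{ij}=B_1\cdots B_iC_{j+1}\cdots C_N$. Assume that for all $0\leq i\leq j\leq N$ the polynomials $Z_{ij}(A+hH)^{[j-i]}$ converge to a polynomial $W_{ij}(h)$ with $W_{ij}(0)=1$. Then there is a volume polynomial $\sum_{S\subset[N]}Q(S)x^{[N]\setminus S}h^{|S|}$ with
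\[W_{ij}(h)=\sum_{S\subset(i,j]}Q(S)h^{|S|}\quad\text{for all }i\leq j.\]
\end{theorem}

\begin{proof}
Let $i<j$. By Bertini's theorem, on any modification $Z_{ij}$ is a positive multiple of the class of a smooth subvariety $X_{ij}$ of dimension $j-i$. For nef $L$ and $i<k<j$, Lemma~\ref{lem:ineq}(2) on $X_{ij}$ reads
\begin{equation}\label{eq:fischer}
Z_{kk}\,(Z_{ij}L^{[j-i]})\leq(Z_{ik}L^{[k-i]})(Z_{kj}L^{[j-k]}).
\end{equation}
The numbers $Z_{kk}$ tend to $1$. With the curve classes $\gamma_k=Z_{k-1,k}$ we obtain
\begin{equation}\label{eq:hadamard}
Z_{ij}L^{[j-i]}\leq(1+o(1))\prod_{k\in(i,j]}L\gamma_k.
\end{equation}

\emph{Step 1: new nef classes.} Call $v\in\RR_{>0}^N$ \emph{attained} if there are nef classes $L$ on modifications with $L\gamma_j\to v_j$ for all $j$ and $L^{[N]}\to v_1\cdots v_N$. The classes $A$ attain $(1,\ldots,1)$.

Suppose that $L$ attains $v$, and let $k+l=N$ with $k,l\geq1$. By \eqref{eq:fischer} and \eqref{eq:hadamard} we have $Z_{0k}L^{[k]}\to v_1\cdots v_k$ and $Z_{kN}L^{[l]}\to v_{k+1}\cdots v_N$. Put $\hat A=\lambda L$ with $\lambda=(v_1\cdots v_N)^{-1/N}$. Then $\hat A$ and suitable multiples $\hat B,\hat C$ of $B,C$ satisfy the assumptions of Proposition~\ref{prop:stability} below. For $|s-1|\leq\epsilon_N$ we get nef classes $L'$ with $(L')^{[N]}=s^k$ and $kx+ly\leq N+o(1)$, where
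\[x=\frac{L'\hat C^l\hat A^{[k-1]}}{ks},\qquad y=\frac{L'\hat B^k\hat A^{[l-1]}}{l}.\]
By Lemma~\ref{lem:ineq}(1) on $X_{0k}$ and $X_{kN}$,
\[\hat C^l(L')^{[k]}\leq(1+o(1))(sx)^k,\qquad\hat B^k(L')^{[l]}\leq(1+o(1))y^l.\]
By Lemma~\ref{lem:ineq}(2), the product of the two left-hand sides is at least $s^k-o(1)$. So $x^ky^l\geq1-o(1)$. The inequality of arithmetic and geometric means now forces $x,y\to1$, and both displayed inequalities become equalities in the limit.

By Lemma~\ref{lem:ineq}(4), the class $L'$ lies between $(s\pm o(1))\hat A$ on $X_{0k}$ and between $(1\pm o(1))\hat A$ on $X_{kN}$. Each $\gamma_j$ is a product of nef classes on $X_{0k}$ if $j\leq k$, and on $X_{kN}$ if $j>k$. Hence $L'/\lambda$ attains $(sv_1,\ldots,sv_k,v_{k+1},\ldots,v_N)$.

As $\epsilon_N$ depends only on $N$, finitely many such steps and a rescaling attain any $v\in\RR_{>0}^N$. A diagonal argument gives nef classes $A_1,\ldots,A_N$ on a common modification with
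\[A_k\gamma_j\to\delta_{jk}.\]

\emph{Step 2: their intersection numbers.} Let $i<j$, and let $D$ be one of $A_1,\ldots,A_N$, $H$, $B_{i+1}$, $C_j$. Then $Z_{ij}DA^{j-i-1}$ is bounded, either by assumption or by \eqref{eq:hadamard} for $L=A+A_k$. By Lemma~\ref{lem:ineq}(3), on $X_{ij}$ the class $D$ is dominated by a bounded multiple of $A$. After passing to a subsequence, the volume polynomials
\[F_{ij}=\lim Z_{ij}\Big(x_0A+\sum_kx_kA_k+hH+bB_{i+1}+cC_j\Big)^{[j-i]}\]
therefore exist. Moreover, if a monomial occurs in $F_{ij}$, then so does every monomial obtained by replacing some of its factors by $x_0$.

Let $f_{ij}(x_0,x,h)$ be the restriction of $F_{ij}$ to $b=c=0$, and put $f_{ii}=1$. Then $\partial_bF_{ij}$ and $\partial_cF_{ij}$ restrict to $f_{i+1,j}$ and $f_{i,j-1}$. On the positive orthant, \eqref{eq:hadamard} gives
\begin{equation}\label{eq:upper}
f_{ij}(x_0,x,0)\leq\prod_{k\in(i,j]}(x_0+x_k).
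\end{equation}
By the remark on monomials, $f_{ij}$ is multi-affine in $x_1,\ldots,x_N$ and involves only those with index in $(i,j]$. In particular $x_{i+1}$ does not occur in $f_{i+1,j}$, and the same remark shows $\partial_{x_{i+1}}\partial_bF_{ij}=0$.

By Lemma~\ref{lem:parallel} we have $\partial_{x_{i+1}}F_{ij}=\lambda_{ij}\partial_bF_{ij}$ for a constant $\lambda_{ij}$, and so $\partial_{x_{i+1}}f_{ij}=\lambda_{ij}f_{i+1,j}$. For $j=i+1$ this constant is $\lim A_{i+1}\gamma_{i+1}=1$. For $j>i+1$ we apply $\partial_c$ before restricting and find $\partial_{x_{i+1}}f_{i,j-1}=\lambda_{ij}f_{i+1,j-1}$, whence $\lambda_{ij}=\lambda_{i,j-1}$. So all $\lambda_{ij}$ equal $1$. The symmetric argument gives $\partial_{x_j}f_{ij}=f_{i,j-1}$. Altogether
\begin{equation}\label{eq:derivative}
f_{ij}=\partial_{x_1}\cdots\partial_{x_i}\,\partial_{x_{j+1}}\cdots\partial_{x_N}f_{0N}.
\end{equation}

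\emph{Step 3: comparison with $A$.} Put $A'=A_1+\cdots+A_N$. For $i=j$, equation \eqref{eq:derivative} says $A_1\cdots A_N\to1$, so $\lim(A')^N\geq N!$. By Lemma~\ref{lem:ineq}(1) we have $\lim A^p(A')^{N-p}\geq N!$ for all $p$. These are equalities, since $\lim(A+A')^N\leq2^NN!$ by \eqref{eq:upper}. By Lemma~\ref{lem:ineq}(4) we may thus replace $A$ by $A'$ in $f_{0N}$, that is,
\[f_{0N}(x_0,x,h)=f_{0N}(0,x_0+x_1,\ldots,x_0+x_N,h).\]
As $W_{ij}(h)=f_{ij}(1,0,h)$, equation \eqref{eq:derivative} shows that $f_{0N}(0,x,h)$ is the required polynomial.
\end{proof}

\section{Near equality in the reverse Khovanskii--Teissier inequality}\label{sec:stability}
On a surface, equality in Lemma~\ref{lem:ineq}(2) with non-zero sides makes $L$ a sum of multiples of $B$ and $C$, see \cite[Proposition~5.1]{JL}. The two summands can then be rescaled separately. We show that this consequence persists in every dimension and under asymptotic equality.

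\begin{proposition}\label{prop:stability}
For every $d\geq2$ there is $\epsilon_d\in(0,\frac12]$ with the following property. Let $k+l=d$ with $k,l\geq1$, and let $|s-1|\leq\epsilon_d$. Consider a sequence of smooth projective varieties $Y$ of dimension $d$ with nef classes $A,B,C$ such that $A^{[d]}$, $B^kA^{[l]}$, $C^lA^{[k]}$ and $B^kC^l$ all tend to $1$. Then there are nef classes $L$ on modifications with
\[L^{[d]}=s^k,\qquad L\cdot\big(s^{-1}C^lA^{[k-1]}+B^kA^{[l-1]}\big)\leq d+o(1).\]
\end{proposition}

We need two lemmas. A \emph{test form} is a smooth real $(d-1,d-1)$-form. Positivity of smooth forms is always meant in the strict sense. For a positive $(1,1)$-form $\tau$ and a $(p,p)$-form $\xi$ we put $\tr_\tau\xi=\xi\wedge\tau^{[d-p]}/\tau^{[d]}$.

\begin{lemma}\label{lem:HB}
Let $\Phi>0$ be a concave function on the positive test forms which is homogeneous of degree one. Let $\mathcal A$ be an affine space of test forms that contains a positive one, and assume $\Phi\leq1$ on its positive elements. Then there is a positive $(1,1)$-current $\Theta$ with $\Theta=1$ on $\mathcal A$ and $\Theta\geq\Phi$ on all positive test forms.
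\end{lemma}
\begin{proof}
The function $\Phi$ is superadditive, hence increasing. So the convex set $U=\{\Phi>1\}$ is open for the supremum norm. By the Hahn--Banach theorem there is a current $\Theta$ which is constant on $\mathcal A$ and exceeds this constant on $U$. All large multiples of a positive test form lie in $U$, so $\Theta$ is positive. The constant is then positive as well, and we normalise it to $1$. Homogeneity gives $\Theta\geq\Phi$.
\end{proof}

\begin{lemma}\label{lem:metric}
Let $\omega$ be a K\"ahler form on $Y$ such that $\mu=\omega^{[d]}$ has mass one. Let $J(\tau)=c_0-\sum_i\tr_\tau\beta_i^{k_i}$, where $c_0>0$, the sum is finite and non-empty, the $\beta_i$ are positive $(1,1)$-forms and $1\leq k_i\leq d$. Assume that $\int J(\tau)\tau^{[d]}=1$ for all K\"ahler forms $\tau\in[\omega]$.

Then for every $\varepsilon>0$ there is $\delta\in(0,1)$ with the following property. For every $\zeta>0$ there are a K\"ahler form $\Omega\in(1+\varepsilon)[\omega]$, a smooth function $\chi\colon Y\to[0,1]$ and a continuous function $\rho>0$ such that
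\[\Omega\geq\delta\omega,\qquad|d\chi|_\Omega\leq\zeta,\qquad\mu(\chi\neq1)\leq\zeta,\qquad J(\rho\Omega)\geq\rho\ \text{ on }\supp\chi.\]
\end{lemma}
\begin{proof}
We have $\tr_\tau\beta^k=k!\,e_k(1/\lambda_1,\ldots,1/\lambda_d)$, where $e_k$ is elementary symmetric and the $\lambda_j$ are the eigenvalues of $\tau$ relative to $\beta$. This is a symmetric, convex and decreasing function of the eigenvalues, so $J$ is concave and increasing. Hence
\[\hat J(\tau)=\max_{\lambda>0}\lambda J(\tau/\lambda)\]
is positive, concave, increasing and homogeneous of degree one. The maximising $\lambda$ is unique and varies continuously. It suffices to achieve $\hat J(\Omega)\geq1$ on $\supp\chi$, for then we take $\rho=1/\lambda$.

\emph{Step 1: a current.} For a positive test form $G$, the pointwise infimum $J^*(G)=\inf\{\tau\wedge G:\hat J(\tau)\geq1\}$ is a continuous volume form. Let $\mathcal A$ consist of the test forms with $dd^cG=0$ and $\int\omega\wedge G=1$. Take a positive $G\in\mathcal A$ and a smooth volume form $v\leq J^*(G)$. By Yau's theorem \cite{Yau} there is a K\"ahler form $\tau\in[\omega]$ with $\tau^{[d]}=v/\int v$. Then
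\[1=\int\tau\wedge G\geq\int\hat J(\tau)\,v\geq\int J(\tau)\,v=\int v.\]
So Lemma~\ref{lem:HB} applies to $\Phi(G)=\int J^*(G)$ and gives a current $\Theta$. As $\Theta-\omega$ annihilates all $dd^c$-closed test forms, it is closed and cohomologically trivial. Thus $\Theta=\omega+dd^c\varphi$ with a quasi-plurisubharmonic function $\varphi\leq0$.

\emph{Step 2: local smoothing.} Choose $\delta\in(0,1)$ with $(1+\delta)^2(1+2\delta)\leq1+\varepsilon$. Cover $Y$ by finitely many coordinate balls $U_i\Subset U_i'$, with $\omega=dd^cv_i$ and $v_i\leq0$ on $U_i'$. We take them so small that, for every $\tau$ with constant coefficients, $\hat J(\tau)$ varies over $U_i'$ by a factor of at most $1+\delta$. Let $\varrho_r$ be a radial mollifier supported in $r/2\leq|z|\leq r$, and put $\varphi_i=(\varphi+v_i)*\varrho_r-v_i$. For small $r$ we have $\varphi\leq\varphi_i\leq\frac12$ on $\overline U_i$.

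Apply $\Theta\geq\Phi$ to translates of $\varrho_r$ times constant positive test forms. This is allowed, since such forms are decreasing limits of positive ones. It shows that $\omega+dd^c\varphi_i=\Theta*\varrho_r$ lies pointwise in the closure of the convex set $\{\hat J\geq(1+\delta)^{-1}\}$. Hence
\begin{equation}\label{eq:local}
\hat J\big((1+\delta)\omega+dd^c\varphi_i\big)\geq(1+\delta)^{-1}.
\end{equation}

Let $m(r)\leq0$ be the supremum of $\varphi+v_i$ on the ball of radius $r$ around $x\in\overline U_i$. It is convex and increasing in $\log r$. Multiplying $r$ by a fixed factor therefore changes it by $O(|m(r)|/|\log r|)$. By Harnack's inequality, $m(r)-(\varphi+v_i)*\varrho_r(x)$ lies between $0$ and a constant multiple of $m(r)-m(r/4)$. Balls in different charts are comparable, and the $v_i$ are smooth. So there is $K_0$ such that, for all small $r$,
\begin{equation}\label{eq:overlap}
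|\varphi_i-\varphi_j|\leq K_0\,\frac{1+|\varphi_i|}{|\log r|}\quad\text{on }\overline U_i\cap\overline U_j.
\end{equation}

\emph{Step 3: gluing.} For a small $b\in(0,\frac12)$ choose smooth functions $h_i\colon Y\to[-4b,0]$ with $dd^ch_i\geq-\delta\omega$ and $h_i=-4b$ on $\partial U_i$, such that the sets $U_j\cap\{h_j=0\}$ cover $Y$. Put $R=b|\log r|/K_0-1$. Let $\psi$ be the regularised maximum with parameter $b$ \cite[Lemma~I.5.18]{Dem} of the constant $-R$ and the functions $\varphi_i+h_i$, each taken on $U_i$.

The regularised maximum ignores an entry which lies more than $2b$ below another one. This happens to $\varphi_i+h_i$ at every point of $\partial U_i$. Indeed, if $\varphi_i\leq-R$ there, we compare it with $-R$. Otherwise \eqref{eq:overlap} gives $\varphi_i+h_i\leq\varphi_j+h_j-3b$ for a suitable $j$. Thus $\psi$ is smooth, with $\max(\varphi,-R)\leq\psi\leq1$ and
\[\omega_1\coloneqq(1+2\delta)\omega+dd^c\psi\geq\delta\omega.\]
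Where $\psi>-R+3b$ the constant is ignored, so $\hat J(\omega_1)\geq(1+\delta)^{-1}$ there by \eqref{eq:local} and concavity. Furthermore
\[\omega_2\coloneqq(1+2\delta)\omega+dd^c\frac{(\psi+R)^2}{2(R+1)}\geq\frac{d\psi\wedge d^c\psi}{R+1}.\]
Let $\Omega$ be the multiple of $\omega_1+\delta\omega_2$ in the class $(1+\varepsilon)[\omega]$. The factor is at least $1+\delta$. Put $\chi=\chi_0(\psi/R)$, where $\chi_0\colon\RR\to[0,1]$ is smooth, vanishes on $(-\infty,-\frac12]$ and equals $1$ on $[-\frac14,\infty)$. As $r\to0$ we have $R\to\infty$. Then $\hat J(\Omega)\geq1$ on $\supp\chi$, $|d\chi|_\Omega=O((\delta R)^{-1/2})$ and $\mu(\chi\neq1)\leq\mu(\varphi<-R/4)\to0$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:HB} is a variant of Lamari's duality \cite{Lam}. Its combination with Yau's theorem in Step~1 follows Chiose \cite{Chi} and Popovici \cite{Pop}. Steps~2 and~3 adapt the gluing method of B{\l}ocki and Ko{\l}odziej \cite{BK}, which Chen \cite{Chen} extended to cone conditions of this kind.
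\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $|s-1|\leq\frac12$. We write $\lesssim$ for an inequality up to a factor depending only on $d$. Adding ample classes to $A,B,C$ only strengthens the conclusion. After adding small ones and rescaling, we may assume that $A,B,C$ are ample and $A^{[d]}=B^kA^{[l]}=C^lA^{[k]}=1$.

Let $\theta$ be the $k$-th power of a K\"ahler form in $B$, and $\theta'$ the $l$-th power of one in $C$. Put $\mu=\theta\wedge\theta'/(B^kC^l)$. By Yau's theorem there is a K\"ahler form $\omega\in A$ with $\omega^{[d]}=\mu$.

For a positive $(1,1)$-form $\tau$, with Hodge operator $*$ and dual Lefschetz operator $\Lambda$, we set
\[a_\tau=\tr_\tau\theta,\qquad b_\tau=\tr_\tau\theta',\qquad q_\tau=\frac{\theta\wedge\theta'}{\tau^{[d]}}=\langle\theta,*\theta'\rangle,\qquad\pi_\tau=\frac{\Lambda^{k-1}\theta}{(k-1)!}.\]
At a given point we diagonalise and write $\tau=\sum_ie_i$ and $\theta=\sum_{|I|=k}\theta_Ie_I$ with $\theta_I>0$. Here the $e_i$ are the area forms of orthogonal complex lines and $e_I=\bigwedge_{i\in I}e_i$. Then $a_\tau=\sum_I\theta_I\geq|\theta|$ and $\pi_\tau=\sum_I\theta_I\sum_{i\in I}e_i$. Likewise $b_\tau\geq|\theta'|$. It follows that
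\begin{equation}\label{eq:pointwise}
0<q_\tau\leq a_\tau b_\tau,\qquad|\theta-*\theta'|^2\leq a_\tau^2+b_\tau^2-2q_\tau,\qquad0\leq\pi_\tau\leq a_\tau\tau.
\end{equation}
If $a_\tau,b_\tau,q_\tau$ are all $1+o(1)$, then so is $|\theta|$. In that case there is a single $I$ with
\begin{equation}\label{eq:model}
\theta=e_I+o(1),\qquad\theta'=e_{[d]\setminus I}+o(1),\qquad\pi_\tau=\sum_{i\in I}e_i+o(1).
\end{equation}
Define
\[\Gamma=s^{-1}\theta'\wedge\omega^{[k-1]}+\theta\wedge\omega^{[l-1]},\qquad\sigma=\omega+(s-1)\pi_\omega/a_\omega.\]
Then $\Gamma$ is a closed positive test form, and $\frac12\omega\leq\sigma\leq\frac32\omega$. The form $\sigma$ is a pointwise model for $L$, but it need not be closed. Let $\mathcal A$ be the affine space of test forms $\Gamma+(d\Xi)^{d-1,d-1}$, where $\Xi$ is a smooth real $(2d-3)$-form.

\medskip\noindent\emph{Claim.} Let $|s-1|\leq\epsilon_d$ for a sufficiently small $\epsilon_d$. For every sequence of positive $G\in\mathcal A$ there are Borel sets $E\subset Y$ with $\mu(E)\to1$ such that $\sigma^{[d]}=(s^k+o(1))\mu$ on $E$ and $\int_E\sigma\wedge G\leq d+o(1)$.
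\medskip

Steps 1 to 3 prove the claim.

\emph{Step 1: a metric adapted to $G$.} Write $G=\Gamma+(d\Xi)^{d-1,d-1}$. Put $u_\tau=\tr_\tau(G+\Gamma)$ and $\bar u=\int\omega\wedge(G+\Gamma)=2(k/s+l)$. Note that $\int\tau\wedge G=\int\tau\wedge\Gamma$ for every closed $(1,1)$-form $\tau$. Choose positive numbers $\eta\to0$ with $1-B^kC^l=o(\eta)$. Every positive test form is the $(d-1)$-st power of a positive $(1,1)$-form, so Lemma~\ref{lem:metric} applies to
\[J(\tau)=1+\frac{2-a_\tau-b_\tau}{d}+\eta(\bar u-u_\tau).\]
We use it with $\varepsilon=\eta^2$ and with $\zeta\leq\eta^2$ so small that
\begin{equation}\label{eq:zeta}
\sqrt\zeta\,\delta^{-d}\sup|\Xi|_\omega\to0.
\end{equation}
Put $\tau=\rho\Omega$ and $S=\supp\chi$. On $S$ we have
\begin{equation}\label{eq:sub}
d(\rho-1)+(a_\tau-1)+(b_\tau-1)\leq d\eta(\bar u-u_\tau).
\end{equation}
In particular $\rho$, $a_\tau$, $b_\tau$ and $\eta u_\tau$ are $\lesssim1$. As $a_\Omega=\rho^ka_\tau$, $b_\Omega=\rho^lb_\tau$ and $u_\Omega=\rho^{d-1}u_\tau$, we get
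\begin{equation}\label{eq:bounded}
a_\Omega\lesssim1,\qquad b_\Omega\lesssim1,\qquad u_\Omega\lesssim1/\eta\quad\text{on }S.
\end{equation}
With $\Delta(x)=x-1-\log x\geq0$ we define
\[D=\Delta(1/q_\Omega)+d\,\Delta(\rho)+\Delta(a_\tau)+\Delta(b_\tau)+\log\frac{a_\Omega b_\Omega}{q_\Omega}.\]
All five terms are non-negative. The logarithms cancel, so $D$ equals $1/q_\Omega-1$ plus the left-hand side of \eqref{eq:sub}. Moreover
\[\int_S(1/q_\Omega-1)\,\theta\wedge\theta'\leq(1+\varepsilon)^d-(1-\zeta)B^kC^l=o(\eta).\]
Therefore
\begin{equation}\label{eq:defect}
\int_SD\,\theta\wedge\theta'\leq d\eta\int_S(\bar u-u_\tau)\,\theta\wedge\theta'+o(\eta).
\end{equation}

\emph{Step 2: the set $E$.} The right-hand side of \eqref{eq:defect} is at most $O(\eta)$. So $\rho,a_\Omega,b_\Omega,q_\Omega$ tend to $1$ in $\mu$-measure. Consider the eigenvalues of $\Omega$ relative to $\omega$. Their geometric mean tends to $1$ in measure, and their arithmetic mean has $\mu$-integral $1+\varepsilon$. Hence the difference of the two means tends to $0$ in $L^1(\mu)$, and all eigenvalues tend to $1$ in measure. Finally $\int u_\omega\,\mu=\bar u$ is bounded.

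We can thus choose $E$ with $\mu(E)\to1$ on which these convergences are uniform, $\chi=1$ and $u_\Omega\leq\eta^{-1/2}$. On $E$ the description \eqref{eq:model} holds for $\omega$, and $\pi_\Omega=\pi_\omega+o(1)$. Uniformly on $E$ this gives
\begin{equation}\label{eq:onE}
\sigma^{[d]}/\mu\to s^k,\qquad\sigma\wedge\Gamma/\mu\to d,\qquad\omega\wedge\Gamma/\mu\to k/s+l.
\end{equation}
In particular $\int_{Y\setminus E}\omega\wedge\Gamma\to0$. The form $G$, however, may concentrate outside $E$. We measure this by
\[m=\int_{Y\setminus E}\omega\wedge(G+\Gamma).\]
Both $\int_Eu_\tau\,\theta\wedge\theta'$ and $\int_Eu_\Omega\Omega^{[d]}$ equal $\bar u-m+o(1)$. With \eqref{eq:defect} and $\int_Yu_\Omega\Omega^{[d]}=(1+\varepsilon)\bar u$ we obtain
\begin{equation}\label{eq:mass}
\int_SD\,\theta\wedge\theta'\leq d\eta\,(m+o(1)),\qquad\int_{Y\setminus E}u_\Omega\Omega^{[d]}=m+o(1).
\end{equation}

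\emph{Step 3: Hodge theory.} In this step the Hodge operator, the pointwise norms and the $L^2$-norms $\|\cdot\|$ refer to $\Omega$. On $S$ we have
\[|\theta-*\theta'|^2\leq(a_\Omega-b_\Omega)^2+2(a_\Omega b_\Omega-q_\Omega)\lesssim Dq_\Omega.\]
Indeed, if $D\leq1$, then $a_\Omega$ and $b_\Omega$ are $1+O(\sqrt D)$, $q_\Omega\gtrsim1$ and $1-q_\Omega/(a_\Omega b_\Omega)\leq D$. If $D\geq1$, we use \eqref{eq:bounded} and $1/q_\Omega\lesssim1+\Delta(1/q_\Omega)\leq2D$. Now \eqref{eq:bounded}, \eqref{eq:mass} and the bound for $u_\Omega$ on $E$ give
\begin{equation}\label{eq:L2}
\|\chi(\theta-*\theta')\|^2\lesssim\eta\,(m+o(1)),\qquad\|\chi u_\Omega\|^2\lesssim\frac{m+o(1)}{\eta}.
\end{equation}

Let $\Pi$ be the projection onto the eigenforms of the Laplacian with eigenvalue at most $\zeta$. Then $1-\Pi=\Pi_1+\Pi_2$, where $\Pi_1$ and $\Pi_2$ project onto the exact and the coexact eigenforms with larger eigenvalues. For every form $\xi$ we have $\|\Pi_1\xi\|\leq\zeta^{-1/2}\|d^*\xi\|$ and $\|\Pi_2\xi\|\leq\zeta^{-1/2}\|d\xi\|$. Since $\theta$ and $\theta'$ are closed and bounded on $S$, both $\|d(\chi\theta)\|$ and $\|d^*(\chi{*\theta'})\|$ are $\lesssim\zeta$. Hence
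\[\|(1-\Pi)(\chi\theta)\|\lesssim\|\chi(\theta-*\theta')\|+\sqrt\zeta.\]
As $\Omega$ is K\"ahler, $\Pi$ respects bidegrees and commutes with $\Lambda$. So $\nu=\Pi(\chi\pi_\Omega)$ is a real $(1,1)$-form with
\begin{equation}\label{eq:nu}
\|\nu-\chi\pi_\Omega\|^2\lesssim\eta\,(m+o(1)),\qquad\|\nu\|\lesssim1,\qquad\|d\nu\|\lesssim\sqrt\zeta.
\end{equation}
By Stokes' theorem, the bound $\Omega\geq\delta\omega$ and \eqref{eq:zeta},
\[\int\chi\nu\wedge(G-\Gamma)=-\int d(\chi\nu)\wedge\Xi\to0.\]
We replace $\nu$ by $\chi\pi_\Omega$ in the first integral. Since $|G-\Gamma|\leq u_\Omega$, the error is at most $\|\nu-\chi\pi_\Omega\|\,\|\chi u_\Omega\|$, and the powers of $\eta$ in \eqref{eq:L2} and \eqref{eq:nu} cancel. The part of the new integral over $Y\setminus E$ is controlled by \eqref{eq:pointwise}, \eqref{eq:bounded} and \eqref{eq:mass}. We arrive at
\[\Big|\int_E\pi_\Omega\wedge(G-\Gamma)\Big|\leq c_1m+o(1)\]
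with $c_1$ depending only on $d$. On the other hand, $\int_Y\omega\wedge(G-\Gamma)=0$ gives $\int_E\omega\wedge(G-\Gamma)=-m+o(1)$. Put $\epsilon_d=\min(\frac12,1/c_1)$. For $|s-1|\leq\epsilon_d$ we get
\[\int_E\sigma\wedge(G-\Gamma)\leq-m+|s-1|c_1m+o(1)\leq o(1).\]
Together with \eqref{eq:onE} this proves the claim.

\emph{Step 4: a closed current.} Fix $t\in(0,1)$. Let $\mathcal W\subset L^\infty(\mu)$ be the convex, weak-$*$ compact set of functions with $0\leq w\leq1$ and $\int w\mu\geq1-t$. By the claim, for all sufficiently late members of the sequence, every positive $G\in\mathcal A$ satisfies
\[\Phi(G)\coloneqq\min_{w\in\mathcal W}\int w\,\sigma\wedge G\leq d+t.\]
Lemma~\ref{lem:HB} gives a positive current $\Theta\geq\Phi$ which equals $d+t$ on $\mathcal A$. Being constant on $\mathcal A$, it is closed. Its class $\alpha$ satisfies $\alpha\cdot\Gamma=d+t$.

There is $w\in\mathcal W$ with $\Theta\geq w\sigma$. Otherwise a positive test form $G$ would separate the compact convex set of all $\Theta-w\sigma$ from the positive currents, and then $\Theta(G)<\Phi(G)$. The volume of $\alpha$ is the supremum of $\int\Theta_{\mathrm{ac}}^d$ over the closed positive currents in $\alpha$, see \cite[Definition~1.3]{Bou}. Using $1-w^d\leq d(1-w)$ we find
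\[\frac{\vol(\alpha)}{d!}\geq\int w^d\sigma^{[d]}\geq s^k-2^dd\,t-o(1),\]
which is positive for small $t$.

\emph{Step 5: an algebraic class.} The class $\alpha$ may be transcendental. The class of $\Gamma$, however, is algebraic, and it is positive on all non-zero pseudo-effective divisor classes. So the volume has a maximum on the compact set of pseudo-effective $\xi\in N^1(Y)_\RR$ with $\xi\cdot\Gamma=1$. Let $\xi$ be a maximiser; it is big.

By \cite[Theorem~A]{BFJ} the volume is differentiable at $\xi$, and its derivative is $d$ times the positive product $\langle\xi^{d-1}\rangle$. Hence $\langle\xi^{d-1}\rangle=\vol(\xi)\Gamma$ numerically. By the construction of positive products in \cite{BFJ}, there are nef classes $L_p\preceq\xi$ on modifications such that, as $p\to\infty$, $L_p^d\to\vol(\xi)$ and the push-forwards of $L_p^{d-1}$ tend to $\vol(\xi)\Gamma$. Numerical and homological equivalence agree for curves, so this convergence holds in cohomology.

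By \cite[Theorem~1.4]{Bou}, on a suitable modification $\alpha$ is the sum of an effective divisor and a K\"ahler class whose volume is arbitrarily close to $\vol(\alpha)$. Lemma~\ref{lem:ineq}(1) therefore gives
\[\vol(\xi)\,(d+t)=\lim_{p\to\infty}\alpha\cdot L_p^{d-1}\geq\vol(\alpha)^{1/d}\vol(\xi)^{(d-1)/d}.\]
For large $p$, the nef class $L=(d+t)L_p$ thus satisfies $L\cdot\Gamma\leq d+t$ and $L^d\geq\vol(\alpha)-t$. It remains to let $t$ tend to $0$ slowly along the sequence and to rescale $L$.
\end{proof}

\end{document}
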